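\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{conv}[theo]{Convention}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newtheorem{abz}[theo]{}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathbf d}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\epf}{ q.e.d.\medskip}

\begin{document}
\title{Holomorphic symplectic realizations of non-analytic complete bihamiltonian structures}
\author{Claude}
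\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two bivector fields $c_1,c_2$ on a manifold $M$ form a Poisson pair when all their linear combinations are Poisson. Two kinds of pairs will concern us. A pair of maximal rank $2n$ is \emph{complete} (or Kronecker) at a point if every nonzero complex combination of $c_1,c_2$ has rank $2n$ there. Such pairs produce integrable systems from their Casimir functions, and they have functional moduli. A pair is \emph{holomorphic symplectic} if it equals $(\Re c,\Im c)$, where $c$ is inverse to a holomorphic symplectic form. These pairs have no local invariants except dimension. A \emph{realization} of one pair in another is a surjective submersion with connected fibres that is Poisson for both members.

Panasyuk \cite{Pa1} conjectured that a generic real-analytic complete pair has a realization in a holomorphic symplectic one. He also conjectured that the double complex attached to its web by Gelfand and Zakharevich \cite{GZ1,GZ2} is a reduction of the $d,d^c$-bicomplex. The general problem of realizing a pair in a nondegenerate one is the bihamiltonian counterpart of Weinstein's theorem \cite{We}. It was studied by Petalidou \cite{Pe1,Pe2}, and for complete pairs in \cite{Pa2}.

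The known solution for complete pairs goes through the reconstruction of the pair from its web. Locally a complete pair is described by commuting vector fields $X_i+\la Y_i$, which give the web, and by a $2$-cocycle $\sigma$. Reconstruction amounts to the exactness of $\sigma$. Turiel \cite[Theorem 3.2]{Tu1} proved the reconstruction theorem for real-analytic pairs and for $C^\infty$ pairs of corank one, and Panasyuk \cite{Pa2} derived nondegenerate realizations from it. This route is closed for general non-analytic pairs. Already in dimension seven, the equation for a primitive of $\sigma$ can be an unsolvable equation of Lewy's type (Example~\ref{lewy}). A related failure outside the analytic category was found by Turiel for the splitting problem \cite{Tu2}.

We show that this obstruction to reconstruction is not an obstruction to realization. Our main theorem (\ref{main}) states:

\begin{quote}\em
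A Poisson pair of any Gevrey class has a holomorphic symplectic realization near every point at which it is complete. The double complex of its web is a subquotient of a $d,d^c$-bicomplex.
\end{quote}

Thus both parts of the conjecture hold locally. No genericity is needed: the corank and the sizes of the Kronecker blocks are arbitrary, and the sizes may jump. Analyticity is replaced by a regularity that admits partitions of unity.

The proof rests on Theorem~\ref{kill}: \emph{the cocycle $\sigma$ becomes exact after finitely many variables are added and the vector fields are suitably extended to them.} The extension is a sum of ever smaller and ever faster oscillations. It is smooth but not analytic, and it is built together with the primitive.

The mechanism is as follows. For $\Im\la>0$, a small oscillation supported near a hypersurface creates approximate first integrals of $X_i+\la Y_i$ that are close to $1$ on one side and to $0$ on the other. With them one can glue the approximate primitives that Taylor's formula gives on small cubes. Each new oscillation spoils the solution constructed before it. However, the damage can be pushed to a stratum of higher codimension, where a stronger oscillation repairs it. This ends after $2^n-1$ steps with a much smaller error, and the whole procedure is then repeated at a finer scale.

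Section 1 contains the normal form and the example. In Section 2 a realization is built from a primitive of $\sigma$. Section 3 replaces the equation for the primitive by a problem on the half-plane $\Im\la\ge0$. Section 4 states the inductive step and solves the problem approximately on cubes, and Section 5 glues these solutions. The last section contains the main theorem.

Several ingredients are borrowed. The normal form goes back to \cite{GZ1,Tu1,Za}, and Section 2 adapts the cotangent construction of \cite{Tu1,Pa2} to a complex structure. The passage between polynomials in $\la$ and functions on half-planes is the usual twistor splitting \cite{Wa}. The exponentials of Section 5 are of the kind H\"ormander \cite{Ho} used to prove non-solvability. The idea of removing errors by oscillations at a sequence of scales is Nash's \cite{Na}.

We end with the limits of the result. It is local, it says nothing about points where completeness fails, and our realizations are far from minimal in the sense of \cite{Pa1}. We do not know whether it holds for all $C^\infty$ complete pairs. Remark~\ref{where} shows where the Gevrey hypothesis is needed.

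\section{Commuting pencils and other preliminaries}

\begin{abz}\label{gev}
A function is of Gevrey class $G^s$ if $|\p^\beta f|\le C^{|\beta|+1}\beta!^s$ on each compact set. The class $G^1$ consists of the analytic functions. The classes grow with $s$, so we fix an integer $s\ge2$. We use the following standard facts.

The class $G^s$ contains bump functions. It is stable under products, composition, inversion of maps and flows of vector fields (see \cite{RS}). If functions $f_j(z)$ satisfy $|\p^\beta f_j|\le C^{|\beta|+j+1}(|\beta|+j)!^s$ on a closed box, then there is $f(z,t)\in G^s$ with $\p_t^jf(z,0)=f_j(z)$ on that box. This is a special case of the Whitney theorem of \cite{Br}.

For a subset $S$ of the domain of $f$ put
$$\|f\|_{N,S}=\sum_\beta N^{-|\beta|}\beta!^{-s}\sup_S|\p^\beta f|.$$
We omit $S$ when it is the whole domain. For forms, and for polynomials in auxiliary variables $w$, we add the norms of the coefficients. These norms are submultiplicative and decrease with $N$. Since $(j+1)^s(1+\eta)^{-j}\le C\eta^{-s}$ for $0<\eta\le1$, we have
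\begin{equation}\label{der}
\|\p_if\|_{(1+\eta)N,S}\le CN\eta^{-s}\|f\|_{N,S}.
\end{equation}
\end{abz}

\begin{defi}
A \emph{commuting pencil} on a manifold $P$ is a family of real vector fields $X_i,Y_i$, $i=1,\dots,n$, such that the fields $D_i(\la)=X_i+\la Y_i$ commute for every $\la$.

A \emph{form} is an element of the exterior algebra on symbols $e^1,\dots,e^n$ with functions on $P$ as coefficients. Put
$$d_\la=\sum_i e^iD_i(\la)=d_X+\la d_Y.$$
Then $d_\la^2=0$, so $(d_X,d_Y)$ is a double complex. A form depending polynomially on $\la$ is \emph{closed} if $d_\la$ kills it for all $\la$. A \emph{cocycle} is a closed real $2$-form $\sigma=\sigma_0+\la\sigma_1$. It is \emph{exact} if $\sigma=d_\la\theta$ for a real $1$-form $\theta$ independent of $\la$.
\end{defi}

\begin{defi}\label{lift}
A \emph{lift} of a commuting pencil is a $C^\infty$ submersion $P'\to P$ together with a commuting pencil on $P'$ that projects to the given one. Forms are pulled back to lifts without change of notation.

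For example, a closed real $1$-form $\alpha=\sum\alpha_ie^i$ of degree at most one in $\la$ defines the lift $D_i(\la)+\alpha_i\p_v$ on $P\times\R$. A complex form of this kind defines a lift on $P\times\C$, through its real and imaginary parts.
\end{defi}

\begin{prop}\label{nf}
Let $(c_1,c_2)$ be a Poisson pair of class $G^s$ and rank $2n$, complete at $x_0$. Near $x_0$ there are $G^s$ coordinates $(u,\xi)\in B\times\R^n$, a commuting pencil on $B$ and a cocycle $\sigma=\sum_{i<j}\sigma_{ij}e^ie^j$, both of class $G^s$, such that the bracket of $c_1+\la c_2$ is
\begin{equation}\label{br}
\{u_a,u_b\}=0,\qquad\{\xi_i,u_a\}=D_i(\la)u_a,\qquad\{\xi_i,\xi_j\}=\sigma_{ij}(\la).
\end{equation}
\end{prop}

\pf Completeness is an open condition. At each point near $x_0$ the pair is therefore a sum of Kronecker blocks (see \cite[\S2]{Pa1}). In such a sum, let $\mathcal F$ be the span of the kernels of $c_1+\la c_2$, $\la\in\R$. Then $\mathcal F$ has codimension $n$, it is isotropic for both bivectors, and $c_2^\sharp\mathcal F$ has dimension $n$.

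Choose local Casimir functions $u_a$ of real members $c_1+\la_ac_2$ whose differentials form a basis of $\mathcal F$ at $x_0$. They are in involution for both bivectors. The field $V_a=c_2^\sharp du_a$ preserves $c_2$. It also preserves $c_1+\la_ac_2$, because this bivector Schouten-commutes with both $c_2$ and $u_a$.

The fields $V_a$ commute and annihilate all $u_b$, and some $n$ of them are independent. Straighten these to $\p_{\xi_1},\dots,\p_{\xi_n}$. All brackets of coordinates are then independent of $\xi$, which gives \eqref{br}. The Jacobi identity says precisely that the $D_i(\la)$ commute and $d_\la\sigma=0$. All the constructions stay in $G^s$ by \ref{gev}.\epf

The fields $D_i(\la)$ span the foliations of the web of the pair, and $d_\la$ is the de Rham differential along the leaves. By the \emph{double complex of the web} we mean $(d_X,d_Y)$ on $B$.

\begin{exa}\label{lewy}
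On $\C^2\times\R$, with coordinates $z_j=a_j+ib_j$ and $t$, take
$$X_j=\p_{a_j}+b_j\p_t,\qquad Y_j=\p_{b_j}-a_j\p_t,\qquad\sigma=f'''(t)\,e^1e^2,$$
where $f$ is real. Then \eqref{br} is an everywhere complete pair on $\R^7$. Lewy's argument \cite{Le} shows that $\sigma$ can be exact near the origin only if $f$ is analytic there.

Indeed, $D_j(i)=2\p_{\bar z_j}-iz_j\p_t$. Suppose $\sigma=d_\la\theta$ and put $V(\varrho,t)=\int_{|z|^2\le\varrho}(z_1\theta_2-z_2\theta_1)$. The divergence theorem gives $(2\p_\varrho-i\p_t)V=\frac12\pi^2\varrho^2f'''$. Hence
$$V-\tfrac12\pi^2(i\varrho^2f''+4\varrho f'-8if)$$
is holomorphic in $t+i\varrho/2$ for $\varrho>0$. Its boundary value $4\pi^2if(t)$ is purely imaginary, so $f$ is analytic by reflection. Thus non-exact cocycles occur in every class $G^s$ with $s>1$.
\end{exa}

\section{From exact cocycles to realizations}

In this section $P$ is a lift of the pencil of Proposition~\ref{nf}, considered near a point over $u(x_0)$. We put $k=\dim P$ and assume that the $2n$ fields $X_i,Y_i$ on $P$ are pointwise independent.

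\begin{lem}\label{cx}
There is a further lift to an open set $Q\subset\C^k$ on which the coordinates satisfy $d_\la z_a=(1-i\la)A_a$. Here the $1$-forms $A_a=\sum_iA_{ia}e^i$ and their conjugates are closed and independent of $\la$.
\end{lem}

\pf The $X_i$ and the $Y_i$ span two foliations whose tangent spaces meet trivially. So there are coordinates $q_1,\dots,q_k$ on $P$, each killed by $d_X$ or by $d_Y$.

Since $d_\la q_a$ is closed and one of $d_Xq_a$, $d_Yq_a$ vanishes, both are closed. By \ref{lift} we may add variables $v_a$ with $d_\la v_a=d_Yq_a-\la d_Xq_a$. Then $z_a=q_a+iv_a$ has the required property, with $A_a=d_Xq_a+i\,d_Yq_a$.\epf

\begin{prop}\label{real}
Suppose that $\sigma$ is exact on $P$. Then a neighbourhood of $x_0$ has a realization in an open subset of $\C^{2k}$ with the holomorphic symplectic bivector $c=4\sum_a\p_{\zeta_a}\wedge\p_{z_a}$. Its fibres are generic $CR$-submanifolds.
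\end{prop}

\pf On $Q\times\C^k$ put $\tilde\xi_i=\Re\sum_a\zeta_aA_{ia}$. By Lemma~\ref{cx}, $D_i(i)=2\sum_aA_{ia}\p_{z_a}$. Hence, for smooth functions $f,g$ on $Q$,
$$\{f,g\}_c=0,\qquad\{\tilde\xi_i,f\}_c=D_i(i)f,\qquad
\{\tilde\xi_i,\tilde\xi_j\}_c=D_i(i)\tilde\xi_j-D_j(i)\tilde\xi_i=0.$$
The last equality holds because $A_a$ and $\bar A_a$ are closed.

Let $\sigma=d_\la\theta$ and define the real map $p=(u,\tilde\xi+\theta)$. Then
$$\{\tilde\xi_i+\theta_i,\tilde\xi_j+\theta_j\}_c=D_i(i)\theta_j-D_j(i)\theta_i=\sigma_{ij}(i).$$
Comparison with \eqref{br} gives $p_*c=c_1+ic_2$.

The vectors $(A_{ia})_a$, $i=1,\dots,n$, are independent over $\C$, because the $X_i,Y_i$ are independent over $\R$. The $u_b$ are independent real functions of $\Re z$. So the $(1,0)$-differentials of the components of $p$ are independent, which means that $p$ is a submersion with $CR$-generic fibres. Choose $\zeta$ so that $x_0$ is in the image, and shrink the domain to make the fibres connected.\epf

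\begin{prop}\label{ddc}
The double complex of the web is a subquotient of the bicomplex of differential forms on $Q$ with differentials $d$ and $d^c=i(\bar\p-\p)$.
\end{prop}

\pf Let $\mathsf r$ be the algebra homomorphism that is the identity on functions and sends $dz_a$ to $A_a$ and $d\bar z_a$ to $\bar A_a$. It is evaluation on the fields $X_i$, so it is onto.

By Lemma~\ref{cx}, the identities $\mathsf rd=d_X\mathsf r$ and $\mathsf rd^c=d_Y\mathsf r$ hold on functions and on $dz_a,d\bar z_a$. Hence they hold everywhere. The double complex of the web is thus the quotient by $\ker\mathsf r$ of the subcomplex of forms whose image under $\mathsf r$ comes from $B$.\epf

\begin{rem}
This section needs only $C^\infty$ data. When Turiel's theorem \cite[Theorem 3.2]{Tu1} applies, the pair is locally isomorphic to the one with the same web and $\sigma=0$. Proposition~\ref{real}, applied to the lift \ref{std} below, then already gives a holomorphic symplectic realization. This covers analytic pairs and $C^\infty$ pairs of corank one. The rest of the paper is needed for pairs such as those of Example~\ref{lewy}.
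\end{rem}

\section{Passage to the upper half-plane}

From now on a commuting pencil on $B$ and a cocycle $\sigma$, both of class $G^s$, are fixed near a point $b_0$.

\begin{abz}\label{std}
Add variables $x\in\R^n$ and $y_\beta\in\R$, where $\beta$ runs through the multi-indices with $1\le|\beta|\le4$. Replace $D_i(\la)$ by
$$D_i(\la)+\p_{x_i}+\la\sum_\beta\frac{\p x^\beta}{\p x_i}\,\p_{y_\beta}.$$
This is a lift. Write $y_j$ for the variable attached to the monomial $x_j$. Then $D_ix_j=\delta_{ij}$ and $D_iy_j=\la\delta_{ij}$, so the fields $X_i,Y_i$ are independent here and on all further lifts.

For every real polynomial $\psi(x)$ of degree at most $4$ there is a linear function $y_\psi$, with the same nonconstant coefficients as $\psi$, such that
\begin{equation}\label{ypsi}
d_\la(y_\psi-\la\psi)=0.
\end{equation}
\end{abz}

\begin{abz}
Now treat $\la\in\C$ as a variable and adjoin the odd generator $d\bar\la$. The resulting objects are \emph{total forms}, with differential $\dd=d_\la+d\bar\la\,\p_{\bar\la}$. The degree in the $e^i$ alone is called the $e$-degree. The involution $f^\dagger(\la)=\overline{f(\bar\la)}$, applied to the coefficients, commutes with $\dd$.

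We write $\mathcal C$ for convolution in $\la$ with $1/(\pi\la)$. It is a right inverse of $\p_{\bar\la}$.
\end{abz}

\begin{prop}\label{split}
There are a box $\Omega$ around $(b_0,0,0)$, a smooth $1$-form $\theta_0$ on $\Omega\times\C P^1$ without $d\bar\la$, and a smooth total $2$-form $\sigma_+$ on $\Omega\times\C$ vanishing for $\Im\la\le0$, such that
$$\sigma=\dd\theta_0+\sigma_++\sigma_+^\dagger,\qquad\dd\sigma_+=0.$$
Moreover, there are $N_0$ and $C$ such that the coefficients of $X_i,Y_i$ and $\sigma_+$ have finite norms $\|\cdot\|_{N_0}$, and
\begin{equation}\label{flat}
\|\sigma_+\|_{N_0,\,\{\Im\la\le t\}\cup\{|\la|\ge1/t\}}\le C\exp(-t^{-1/s}/C),\qquad0<t\le1.
\end{equation}
\end{prop}

\pf For real $\phi$, the fields $\cos\phi\,X_i+\sin\phi\,Y_i$ commute. On each of their orbits they are the coordinate fields of the functions $\ell_i=x_i\cos\phi+y_i\sin\phi$. The radial homotopy formula on the orbits, centred at $\ell=0$, gives a primitive $\theta(\phi)$ of $\sigma_0\cos\phi+\sigma_1\sin\phi$ near $(b_0,0,0)$.

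This primitive is of class $G^s$ in all variables and has period $\pi$ in $\phi$. Putting $\la=\tan\phi$, we obtain a $G^s$ family on $\R P^1$ with $d_\la\theta=\sigma$ for real $\la$.

By \ref{gev} and a partition of unity on $\R P^1$, this family extends to a $G^s$ form $\theta_0$ on $\Omega\times\C P^1$ that satisfies the Cauchy--Riemann equation to infinite order along $\R P^1$. After averaging we may assume $\theta_0^\dagger=\theta_0$. The $\dd$-closed form $\sigma-\dd\theta_0$ then vanishes to infinite order along $\R P^1$. Near $\la=\infty$ its coefficients are of class $G^s$ in the coordinate $1/\la$, after division by $\la$. Let $\sigma_+$ be its restriction to the upper half-plane, extended by zero.

If a $G^s$ function $f$ is flat along $\R P^1$, Taylor's formula gives
$$|\p^\beta f|\le C^{|\beta|+1}\beta!^s(Cj^st)^j\quad\text{for every }j,$$
at spherical distance at most $t$ from $\R P^1$. Take $j$ near $(eCt)^{-1/s}$. The resulting exponential bound survives the substitution $\la\mapsto1/\la$ on $|\la|\ge1$, and it absorbs the factor $\la$. This gives the stated estimates.\epf

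\begin{abz}\label{ext}
Put $\tau=2^n-1$. Let $\alpha=(\alpha_1,\dots,\alpha_\tau)$ be closed complex $1$-forms on $\Omega$, independent of $\la$. By \ref{lift} they define a lift to $\Omega\times\Delta^\tau$, where $\Delta$ is the unit disc. Denote the new complex coordinates by $w_1,\dots,w_\tau$. On forms holomorphic in $w$, the total differential of this lift is
$$\dd_\alpha=\dd+\sum_l\alpha_l\wedge\p_{w_l}.$$
\end{abz}

\begin{prop}\label{liou}
Suppose that $\dd_\alpha\Theta=\sigma_+$ for a smooth total $1$-form $\Theta$ on $\Omega\times\Delta^\tau\times\C$, holomorphic in $w$, all of whose derivatives are $O(|\la|^{-3})$. Then $\sigma$ is exact on this lift.
\end{prop}

\pf The lift is real, so its total differential commutes with $\dagger$. Hence $\sigma$ is the total differential of
$$\theta_0+\Theta+\Theta^\dagger=\theta+g\,d\bar\la.$$
The function $\mathcal Cg$ and its derivatives are $O(1/|\la|)$. Therefore $\theta'=\theta-d_\la\mathcal Cg$ is bounded in $\la$, and its total differential is still $\sigma$.

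Since $\sigma$ contains no $d\bar\la$, the form $\theta'$ is holomorphic in $\la$. By Liouville's theorem it is independent of $\la$. Thus $\sigma=d_\la\Re\theta'$.\epf

\section{Approximate solutions on small cubes}

\begin{defi}\label{appr}
Fix $a\in(0,1/4]$. An \emph{approximate solution at scale $N$} consists of forms $\alpha$ as in \ref{ext} and a total $1$-form $\Theta$, polynomial in $w$, such that:
\begin{description}
\item[($i$)] $\Theta$ is supported in $\{\Im\la\ge1/N,\ |\la|\le N\}$;
\item[($ii$)] $1+\deg_w\Theta\le\log N$;
\item[($iii$)] the error $R=\sigma_+-\dd_\alpha\Theta$ satisfies $\|R\|_N\le\exp(-N^a)$.
\end{description}
\end{defi}

\begin{theo}\label{step}
There are $A>1$, $a\in(0,1/4]$ and $a'>0$ such that the following holds for all large $N$. If $(\alpha,\Theta)$ is an approximate solution at scale $N$ with $\|\alpha\|_N+\|\Theta\|_N\le1$, then there is an approximate solution $(\hat\alpha,\hat\Theta)$ at scale $N^A$ with
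$$\|\hat\alpha-\alpha\|_{N^A}+\|\hat\Theta-\Theta\|_{N^A}\le\exp(-N^{a'}).$$
\end{theo}

The proof occupies this section and the next. The exponent $a$ is chosen only at its end.

\begin{conv}\label{conv}
The letter $C$ denotes constants that depend on $n$, $s$, the pencil and the bounds of Proposition~\ref{split}. They do \emph{not} depend on $N$, on $(\alpha,\Theta)$, or on $a$. The number $N$ is assumed large, and how large may depend on $a$. Put
$$L=N^{2s},\qquad\mu_0=N^{-2s},\qquad\ep=N^{-3s-2},\qquad m=\lfloor N\rfloor,$$
$$\varkappa=2^\tau\log N,\qquad\delta_l=\exp(-N^{a/2^l})\quad(0\le l\le\tau).$$
Then
\begin{equation}\label{hier}
\delta_{l-1}\delta_l^{-\varkappa}\le\delta_l\qquad(1\le l\le\tau).
\end{equation}

We work on $\Omega\times H$, where $H=\{\Im\la\ge0,\ |\la|\le L\}$. Numbers $\mu_0>\mu_1>\dots>\mu_\tau$ will be defined in \ref{osc}. The \emph{rim} $H_l$ is the part of $H$ where $\Im\la\le\mu_l$ or $|\la|\ge L/2$.

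We write $f=O(\eta)$ on a set $S$ if
$$\|f\|_{N^C,S}\le\eta\exp\bigl((\log N)^C\bigr).$$
We call $f$ \emph{negligible} on $S$, and write $f\approx0$, if $f=O(e^{-N/C})$ there. If no set is named, the whole domain of $f$ is meant.

All forms below have degree less than $\varkappa$ in $w$. The estimate $O(\eta)$ is preserved by a bounded number of differentiations, by multiplication by $O(1)$, and by substitutions $w_l\mapsto w_l+O(1)$. A negligible form stays negligible after multiplication by $O(\delta_l^{-\varkappa})$.

By \eqref{flat}, $\sigma_+\approx0$ on $H_0$. On $H_0$ we also have $\Theta=0$ and $R=\sigma_+$. Finally, we write $\dd_0=\dd_\alpha$, and $D_i$ now includes the terms $\alpha_{l,i}\p_{w_l}$.
\end{conv}

\begin{abz}\label{hom}
For $\nu\in\frac\ep2\Z^n$ let $Q_\nu$ be the part of $\Omega\times H$ where $|x-\nu|_\infty\le\ep$. Let $\iota_i$ be the contraction dual to $e^i$. Put
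$$\iota=\sum_i(x_i-\nu_i)\iota_i,\qquad
B_j=\sum_{|\beta|=j}\frac{(x-\nu)^\beta}{\beta!}D^\beta,\qquad\Xi=\dd_0\iota+\iota\dd_0.$$
On $e$-degree $q$ we have $\Xi=B_1+q$. Also $B_1B_j=(j+1)B_{j+1}+jB_j$, so $B_j=\binom{B_1}j$.

The operator $P_j=\prod_{i=1}^j(1-\Xi/i)=(-1)^j\binom{\Xi-1}{j}$ therefore equals
\begin{equation}\label{pj}
\sum_{i\le j}(-1)^iB_i,\qquad(-1)^jB_j,\qquad(-1)^j(B_j+B_{j-1})
\end{equation}
on $e$-degrees $0$, $1$, $2$ respectively, with $B_{-1}=0$. Define
$$\Pi_\nu=P_m,\qquad K_\nu=\iota\sum_{j<m}\frac{P_j}{j+1}.$$
The operator $\Xi$ commutes with $\dd_0$ and with $\iota$, and $P_j-P_{j+1}=\Xi P_j/(j+1)$. Hence
\begin{equation}\label{homf}
\dd_0K_\nu+K_\nu\dd_0=1-\Pi_\nu,\qquad\dd_0\Pi_\nu=\Pi_\nu\dd_0.
\end{equation}
These operators do not raise the degree in $w$.
\end{abz}

\begin{lem}\label{tay}
Let $f$ have $e$-degree at most $2$, and let $\|f\|_{2N,S}\le\eta$ for a subset $S\subset Q_\nu$. Then $K_\nu f$ and $\Pi_\nu f$ are $O(\eta)$ on $S$. If $f$ has $e$-degree $1$ or $2$, then $\Pi_\nu f=O(\eta e^{-N})$ on $S$.
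\end{lem}

\pf On $H$ the coefficients of $D_i$ have norms $\|\cdot\|_N\le CL$, and $\p_{w_l}$ has norm at most $\varkappa$. For $|\beta|=j\le m$, apply \eqref{der} $j$ times with ratio $2^{1/j}$. This gives
$$\|D^\beta f\|_{4N,S}\le(CLNj^s)^j\eta\le(CN^{3s+1})^j\eta.$$
Since $\|x_i-\nu_i\|_{1/\ep,S}\le2\ep$, we get $\|B_jf\|_{1/\ep,S}\le(C/N)^j\eta$. Now use \eqref{pj}.\epf

\begin{prop}\label{loc}
The form $K_\nu\sigma_+$ is independent of $w$, and $\dd_0K_\nu\sigma_+\approx\sigma_+$ on $Q_\nu$. There is a function $\Gamma_\nu^0=O(1)$ on $Q_\nu$, of degree at most $\deg_w\Theta$ in $w$ and negligible for $|\la|\ge L/2$, such that the form
$$\Theta_\nu^0=K_\nu\sigma_++\dd_0\Gamma_\nu^0$$
satisfies $\Theta^0_\nu-\Theta=O(\delta_0)$ and is negligible on $H_0$.
\end{prop}

\pf The components of $\sigma_+$ have $e$-degrees $1$ and $2$. So the first sentence follows from \eqref{homf} and Lemma~\ref{tay}.

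Write $\Theta=\theta+g\,d\bar\la$ and put
$$\varphi=(1-i\la/N^2)^{-m},\qquad h=\varphi\,\mathcal C(g/\varphi).$$
We have $|\varphi|\le1$ on $H$, $|\varphi|\le3^{-m}$ on $H\cap\{|\la|\ge L/2\}$, and $|1/\varphi|\le e$ for $|\la|\le N$. Cauchy's estimates on unit discs give the same bounds for the norms $\|\cdot\|_N$, up to a constant.

The operator $\mathcal C$ commutes with derivatives, and $g$ is supported in $|\la|\le N$. Hence $\|h\|_N\le CN$ on $H$, and $\|h\|_N\le CN3^{-m}$ where $|\la|\ge L/2$. Moreover $\p_{\bar\la}h=g$.

Put $\Gamma^0_\nu=K_\nu\Theta+\Pi_\nu h$. It has the stated size by Lemma~\ref{tay}. By \eqref{homf},
$$\dd_0\Gamma_\nu^0=\Theta-K_\nu(\sigma_+-R)+\Pi_\nu(\dd_0h-\Theta).$$
The form $\dd_0h-\Theta$ has pure $e$-degree $1$ and norm $\|\cdot\|_{2N}\le N^C$, so the last term is negligible. Thus $\Theta_\nu^0\approx\Theta+K_\nu R$. By Lemma~\ref{tay}, $K_\nu R$ is $O(\delta_0)$ everywhere and negligible on $H_0$.\epf

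\section{Cutting and gluing}

We keep the notation of Section 4.

\begin{abz}\label{tubes}
List the nonempty subsets of $\{1,\dots,n\}$ as $I_1,\dots,I_\tau$, in order of nondecreasing cardinality, and put $I_0=\emptyset$. Let $r_l=4^{l-\tau-2}$. For $I\ne\emptyset$ write $x_I=(x_i)_{i\in I}$ and define the \emph{tube}
$$\T(I,r)=\{\operatorname{dist}(x_I,\ep\Z^I)\le r\ep\}.$$

Choose $\chi\in G^s(\R)$ supported in $|t|\le\frac12+r_0$, equal to $1$ on $|t|\le\frac12-r_0$, with $\sum_{j\in\Z}\chi(t-j)=1$. Put $\chi_\nu=\prod_i\chi((x_i-\nu_i)/\ep)$.

Let $\mathcal L_l$ be the set of points $\nu$ with $\nu_i\in\ep\Z$ for $i\in I_l$ and $\nu_i\in\ep(\Z+\frac12)$ for $i\notin I_l$. The functions $\chi_\nu$, $\nu\in\mathcal L_l$, form a partition of unity. For $l\ge1$ the support of each of them meets only one component of $\T(I_l,3r_{l-1})$, namely the one centred at $\nu_{I_l}$.
\end{abz}

\begin{abz}\label{osc}
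We now define the oscillation that will be added to $\alpha_l$, for $1\le l\le\tau$. Put
$$I=I_l,\quad r=r_{l-1},\quad\Lambda=N/\mu_{l-1},\quad\mu_l=1/(2\Lambda),\quad\varpi=1/(\Lambda L).$$
Note that $\Lambda,\mu_l^{-1},\varpi^{-1}\le N^C$.

Fix a bump function $f_0\in G^s(\R)$ with $f_0\ge0$, support in $[-1,1]$ and integral $1$. For a centre $o\in\ep\Z^I$ put
$$\rho=\ep^{-2}|x_I-o|^2,\qquad\psi=(\rho-4r^2)^2,\qquad f(\rho)=\varpi^{-1}f_0\bigl((\rho-4r^2)/\varpi\bigr).$$
The \emph{layer} is the set $|\rho-4r^2|\le\varpi$. Define
$$\omega_l=\delta_l\sum_oe^{i\Lambda y_\psi}f(\rho)\,d_\la\rho.$$
The summands have disjoint supports. The form $\omega_l$ is independent of $\la$ and is $O(\delta_l)$. It is closed by \eqref{ypsi}, since $d_\la\psi\wedge d_\la\rho=0$. Put
$$\dd_l=\dd_{l-1}+\omega_l\wedge\p_{w_l}.$$

For each centre introduce
$$E=e^{i\Lambda(y_\psi-\la\psi)},\qquad F(\rho,\la)=\int_{-\infty}^\rho e^{i\Lambda\la(t-4r^2)^2}f(t)\,dt,$$
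$$V=\delta_lEF(\rho,\la),\qquad Z=\delta_lEF(\infty,\la).$$
Then $\dd Z=0$, and $\dd V$ is the summand of $\omega_l$ with this centre. Inside the layer, that is for $\rho\le4r^2-\varpi$, we have $V=0$. Outside it, that is for $\rho\ge4r^2+\varpi$, we have $V=Z$.

On the layer $|\Lambda\la\psi|\le1/(\Lambda L)$, so $F$ and $1/F(\infty,\la)$ are $O(1)$. Further,
$$|E|=e^{\Lambda\psi\Im\la}.$$
The exponent in $E$ is a polynomial with coefficients at most $N^C$. Cauchy's estimates therefore give $\|E^{\pm1}\|_{N^C,S}\le C\sup_S|E^{\pm1}|$ for every $S\subset\Omega\times H$. We conclude:
\begin{description}
\item[($a$)] $Z^{-1}=O(\delta_l^{-1})$;
\item[($b$)] $Z^{-1}\approx0$ where $\Im\la\ge\mu_{l-1}$ and either $\rho\le r^2$ or $\rho\ge9r^2$;
\item[($c$)] $V$ and $Z$ are $O(\delta_l)$ on the layer, and also where $\rho\le1$ and $\Im\la\le2\mu_l$.
\end{description}

Finally put $U=\sum_o(V-Z)$. This function is supported in $\T(I,3r)$, and $\dd U=\omega_l$.
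\end{abz}

The next lemma is the central point. It cuts a form off across the layer without destroying its closedness.

\begin{lem}\label{cut}
Let $1\le l\le\tau$ and $\nu\in\mathcal L_l$. On the support of $\chi_\nu$ there is a linear operator $T_\nu$ on total forms of $w$-degree $d\le\varkappa-1$, raising this degree to at most $2d+1$, with the following properties.
\begin{description}
\item[($i$)] If $q=O(\eta)$ on a subset, then $T_\nu q=O(\eta\delta_l^{-\varkappa})$ on that subset.
\item[($ii$)] If $q=O(1)$, then $\dd_lT_\nu q\approx T_\nu\dd_{l-1}q$.
\item[($iii$)] If $q=O(1)$ and $q\approx0$ on $H_{l-1}$, then $T_\nu q\approx0$ on $\T(I_l,r_{l-1})$, and $T_\nu q\approx q$ outside $\T(I_l,3r_{l-1})$.
\end{description}
\end{lem}

\pf Put $\hat w=\Pi_\nu w_l$. The difference $\hat w-w_l$ is $O(1)$ and independent of $w$. By \eqref{homf} and Lemma~\ref{tay}, the form
$$\gamma:=\dd_{l-1}\hat w=\dd_0\hat w=\Pi_\nu\alpha_l$$
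is negligible. It is independent of $w$.

Take $V,Z$ for the centre $\nu_{I_l}$ and put $W=\hat w-V$, so that $\dd_lW=\gamma$. Define
$$t_j=(W+Z)^j(-W/Z)^{j+1}.$$
Inside and outside the layer, respectively, this reads
\begin{equation}\label{tj}
t_j=(-\hat w)^{j+1}Z^{-1}(1+\hat w/Z)^j,\qquad t_j=\hat w^j(1-\hat w/Z)^{j+1}.
\end{equation}
By ($a$), \eqref{tj} and ($c$), we have $t_j=O(\delta_l^{-j-1})$ everywhere. Moreover $\dd_lt_j=(\p_{w_l}t_j)\gamma\approx0$.

Write $q=\sum_j\hat w^jq_j$ with $q_j$ independent of $w_l$, and put
$$T_\nu q=\sum_jt_jq_j.$$
The degree bound and ($i$) are immediate. The forms $\dd_lq_j=\dd_{l-1}q_j$ are independent of $w_l$, so
$$\dd_lT_\nu q-T_\nu\dd_{l-1}q=\sum_j(\p_{w_l}t_j-jt_{j-1})\,\gamma\wedge q_j\approx0.$$
This is ($ii$).

On $H_{l-1}$ both $q$ and $T_\nu q$ are negligible. Off $H_{l-1}$, property ($b$) and \eqref{tj} give $t_j\approx0$ for $\rho\le r^2$ and $t_j\approx\hat w^j$ for $\rho\ge9r^2$. This proves ($iii$).\epf

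\begin{prop}\label{glue}
For $l=0,\dots,\tau$ there are a total $1$-form $\Theta^l$ on $\Omega\times H$ and functions $\Gamma_\nu^l$ on $Q_\nu$, for all $\nu\in\frac\ep2\Z^n$, with the following properties. Put
$$\Theta_\nu^l=K_\nu\sigma_++\dd_l\Gamma_\nu^l,\qquad R^l=\sigma_+-\dd_l\Theta^l.$$
Then:
\begin{description}
\item[($i$)] $\Gamma_\nu^l=O(1)$, and $\Gamma^l_\nu\approx0$ for $|\la|\ge L/2$;
\item[($ii$)] $\Theta^l-\Theta$ and $\Theta_\nu^l-\Theta$ are $O(\delta_l)$, and $\Theta^l$ and $\Theta_\nu^l$ are negligible on $H_l$;
\item[($iii$)] $R^l\approx0$ outside $\bigcup_{j>l}\T(I_j,r_l)$;
\item[($iv$)] $1+\deg_w\Gamma_\nu^l\le\log N$ and $1+\deg_w\Theta^l\le2^l\log N$.
\end{description}
\end{prop}

\pf Since $K_\nu\sigma_+$ is independent of $w$, any choice of $\Gamma_\nu^l$ gives
\begin{equation}\label{locsol}
\dd_l\Theta_\nu^l=\dd_0K_\nu\sigma_+\approx\sigma_+.
\end{equation}

For $l=0$ take $\Gamma^0_\nu$ from Proposition~\ref{loc} and put $\Theta^0=\sum_{\nu\in\mathcal L_0}\chi_\nu\Theta_\nu^0$. Then $R^0\approx-\sum\dd\chi_\nu\wedge\Theta^0_\nu$. This sum is supported in the tubes $\T(\{i\},r_0)$, so ($i$)--($iv$) hold.

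Now let $l\ge1$, and use the notation of \ref{osc}. We proceed in three steps.

First, we adapt the local solutions to $\dd_l$. Choose a $G^s$ cutoff $\kappa(\Im\la)=O(1)$ equal to $1$ for $\Im\la\le\mu_l$ and to $0$ for $\Im\la\ge2\mu_l$. By ($c$), $\kappa U=O(\delta_l)$. Let $S$ be the substitution $w_l\mapsto w_l-\kappa U$, and put
$$\Gamma_\nu^l=S\Gamma_\nu^{l-1},\qquad
\omega^\flat=\omega_l-\dd(\kappa U)=(1-\kappa)\omega_l-U\,\dd\kappa.$$
Property ($i$) persists. The form $\omega^\flat$ is $O(\delta_l)$. It vanishes for $\Im\la\le\mu_l$ and outside $\T(I,3r)$.

The chain rule gives $\dd_lS=S\dd_{l-1}+\omega^\flat\wedge S\p_{w_l}$. Hence
$$\Theta_\nu^l-\Theta_\nu^{l-1}=(S-1)\Theta_\nu^{l-1}+\omega^\flat\wedge S\p_{w_l}\Gamma_\nu^{l-1}.$$
The first term is negligible, because $S=1$ off $H_{l-1}$ and $\Theta_\nu^{l-1}\approx0$ on $H_{l-1}$. The second term is $O(\delta_l)$ and is negligible on $H_l$. This proves ($ii$) for $\Theta_\nu^l$, and it shows that
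\begin{equation}\label{out}
\Theta_\nu^l\approx\Theta_\nu^{l-1}\quad\text{outside }\T(I,3r).
\end{equation}

Second, we define the global form. Put
$$q_\nu=\Theta^{l-1}-\Theta_\nu^{l-1},\qquad
\Theta^l=\sum_{\nu\in\mathcal L_l}\chi_\nu\,(\Theta_\nu^l+T_\nu q_\nu).$$
The form $q_\nu$ is $O(\delta_{l-1})$ and is negligible on $H_{l-1}$. By Lemma~\ref{cut}($i$) and \eqref{hier}, $T_\nu q_\nu$ is $O(\delta_l)$ and is negligible on $H_{l-1}$. This proves ($ii$) for $\Theta^l$. Property ($iv$) follows from the degree bound in Lemma~\ref{cut}.

Third, we locate the error. By \eqref{locsol}, $\dd_{l-1}q_\nu\approx-R^{l-1}$. Together with \eqref{locsol} and Lemma~\ref{cut}($i$), ($ii$), this gives
\begin{equation}\label{err}
R^l\approx\sum_\nu\chi_\nu T_\nu R^{l-1}-\sum_\nu\dd\chi_\nu\wedge(\Theta_\nu^l+T_\nu q_\nu).
\end{equation}
We examine both sums outside $\bigcup_{j>l}\T(I_j,r_l)$.

In that region $R^{l-1}$ is negligible except on $\T(I,r)$. Moreover $R^{l-1}=O(1)$, and $R^{l-1}\approx0$ on $H_{l-1}$. So $T_\nu R^{l-1}\approx0$ on $\T(I,r)$ by Lemma~\ref{cut}($iii$). Hence the first sum is negligible.

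Outside $\T(I,3r)$, \eqref{out} and Lemma~\ref{cut}($iii$) give $\Theta_\nu^l+T_\nu q_\nu\approx\Theta^{l-1}$ for every $\nu$. Since $\sum\dd\chi_\nu=0$, the second sum is negligible there.

Inside $\T(I,3r)$, the form $\dd\chi_\nu$ can be nonzero only where some $x_i$ with $i\notin I$ is within $r_0\ep$ of $\ep\Z$. Such a point lies in $\T(I\cup\{i\},4r)$. As $4r=r_l$ and $I\cup\{i\}=I_j$ for some $j>l$, it lies outside the region under consideration. This proves ($iii$).\epf

\noindent{\sc Proof of Theorem \ref{step}.} For $l=\tau$, Proposition~\ref{glue} gives $R^\tau\approx0$ on all of $\Omega\times H$.

Choose a $G^s$ cutoff $\chi_*(\la)=O(1)$ equal to $1$ on $H\smallsetminus H_\tau$ and supported in $\{\Im\la\ge\mu_\tau/2,\ |\la|\le3L/4\}$. Put
$$\hat\alpha_l=\alpha_l+\omega_l,\qquad\hat\Theta=\chi_*\Theta^\tau,$$
with $\hat\Theta$ extended by zero. Then $\dd_{\hat\alpha}=\dd_\tau$, and $\hat\Theta\approx\Theta^\tau$ on $H$. So the new error is negligible on $H$. Outside $H$ it equals $\sigma_+$, which is negligible there by \eqref{flat}. Furthermore, $\hat\alpha-\alpha$ and $\hat\Theta-\Theta$ are $O(\delta_\tau)$.

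Choose $A\ge2^\tau$ so large that $N^A$ exceeds $L$, $2/\mu_\tau$, and the indices $N^C$ of the norms in these final estimates. By Convention~\ref{conv}, $A$ does not depend on $a$. We may therefore put
$$a=\frac1{2A},\qquad a'=\frac a{2^{\tau+1}}.$$
Conditions ($i$) and ($ii$) of Definition~\ref{appr} then hold at scale $N^A$. The new error has norm at most $\exp(-N^{1/2})=\exp(-(N^A)^a)$, which is ($iii$). The increments have total norm at most $\exp(-N^{a'})$.\epf

\section{Main theorem: realization of complete pairs}

\begin{theo}\label{kill}
Let a commuting pencil $D_1(\la),\dots,D_n(\la)$ and a cocycle $\sigma$ be of Gevrey class near $b_0\in B$. Then $\sigma$ is exact on a $C^\infty$ lift of a neighbourhood of $b_0$ of dimension
$$\dim B+n+\binom{n+4}4+2^{n+1}-3.$$
On this lift the fields $X_i,Y_i$ are pointwise independent.
\end{theo}

\pf Take $\sigma_+$ from Proposition~\ref{split}. Put $N_{j+1}=N_j^A$, where $N_1$ is so large that Theorem~\ref{step} applies for $N\ge N_1$ and $\sum_j\exp(-N_j^{a'})\le1$.

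The equation $\dd_\alpha\Theta=\sigma_+$ is linear in $(\Theta,\sigma_+)$. Multiplying $\sigma_+$ by a small constant preserves the bounds of Proposition~\ref{split}. So we may assume $\|\sigma_+\|_{N_1}\le\exp(-N_1^a)$, and then $(0,0)$ is an approximate solution at scale $N_1$.

Theorem~\ref{step} now produces approximate solutions $(\alpha^{(j)},\Theta^{(j)})$ at all scales $N_j$. The hypothesis $\|\alpha^{(j)}\|_{N_j}+\|\Theta^{(j)}\|_{N_j}\le1$ persists, because the norms decrease with $N$.

The $j$-th increment of $\Theta$ is supported in $|\la|\le N_{j+1}$ and has degree less than $\log N_{j+1}$ in $w$. Its derivatives of order $r$ on $\Omega\times\Delta^\tau\times\C$, multiplied by $(1+|\la|)^3$, are therefore at most
$$C_rN_{j+1}^{r+3}\exp(-N_j^{a'}).$$
The same bound holds for the derivatives of the increments of $\alpha$. These numbers are summable over $j$.

Hence $\alpha^{(j)}$ and $\Theta^{(j)}$ converge with all derivatives. The limit forms $\alpha_l$ are closed, the limit $\Theta$ has the decay required in Proposition~\ref{liou}, and $\dd_\alpha\Theta=\sigma_+$. That proposition shows that $\sigma$ is exact on the lift.

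The added variables are the $n$ variables $x$, the $\binom{n+4}4-1$ variables $y$, and the $2\tau$ real and imaginary parts of $w$. Independence of $X_i,Y_i$ was noted in \ref{std}.\epf

\begin{theo}\label{main}
Let $(c_1,c_2)$ be a Poisson pair of rank $2n>0$ on $M$, of Gevrey class $G^s$ for some $s\ge1$, and complete at $x_0$. Put
$$k=\dim M+\binom{n+4}4+2^{n+1}-3.$$
Then there are an open set $\mathcal X\subset\C^{2k}$, a constant holomorphic symplectic bivector $c$ on $\C^{2k}$, and a $C^\infty$ submersion $p$ of $\mathcal X$ onto a neighbourhood of $x_0$ such that
$$p_*\Re c=c_1,\qquad p_*\Im c=c_2.$$
The fibres of $p$ are connected generic $CR$-submanifolds.

Moreover, the double complex of the web of $(c_1,c_2)$ near $x_0$ is a subquotient of the $d,d^c$-bicomplex of an open subset of $\C^k$.
\end{theo}

\pf Bring the pair to the form \eqref{br}, in which $\dim B=\dim M-n$. By Theorem~\ref{kill}, the cocycle is exact on a lift $P$ of dimension $k$ on which $X_i,Y_i$ are independent. Apply Propositions~\ref{real} and~\ref{ddc} to $P$.\epf

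In particular, all Gevrey pairs of Example~\ref{lewy} are reductions of a holomorphic symplectic structure, although their cocycles are exact only for analytic $f$.

\begin{rem}\label{where}
Each application of Lemma~\ref{cut} can double the degree in $w$, and cutting a form of degree $d$ costs a factor $\delta_l^{-d-1}$. The degree therefore grows like $\log N_j$ along the iteration. The Taylor remainders of Gevrey data are small enough to pay for this growth. Those of general $C^\infty$ data are not. A proof for all $C^\infty$ complete pairs along these lines would require a way of keeping the degree under control.
\end{rem}

\end{document}
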